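\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE INTERMEDIATE SUBGROUPS FOR UNITARY\\[2mm] GROUPS OF VON NEUMANN ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let $A\subseteq M$ be von Neumann algebras with $A'\cap M\subseteq A$. We determine all strongly closed groups lying between the unitary groups of $A$ and $M$: each one contains the unitary group of a unique intermediate von Neumann algebra that it normalizes. We list the maximal closed subgroups of the unitary group of separable Hilbert space that contain the unitary group of a masa, and we obtain a further maximal closed subgroup from each nontrivial factor. For an irreducible finite index inclusion of factors of type II$_1$, or of countably decomposable factors of type III, we show that every intermediate subgroup is automatically closed and that there are only finitely many of them.
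\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the problem of finding all groups that lie between the unitary groups $\U(A)$ and $\U(M)$ of an inclusion $A\subseteq M$ of von Neumann algebras. We first recall what is known for matrices, since this indicates the form that an answer should take.

The closed connected subgroups of a compact Lie group that contain a maximal torus were found by Borel and de Siebenthal \cite{BdS}. Borevich \cite{Bor} described all subgroups of a general linear group that contain the diagonal matrices, over any field with at least seven elements, and the unitary case was treated by Borevich and Krupetskii \cite{BK}. Their theorem says that a subgroup of $\U(n)$ containing the diagonal unitaries lies between the unitary group of a block diagonal algebra and the normalizer of that algebra. No topological hypothesis is needed, and Djokovi\'c \cite{Dj} showed that any subgroup of a compact Lie group containing a maximal torus is closed. Tensor decompositions of the underlying space are another source of large subgroups. These appear in Dynkin's classification of maximal subgroups \cite{Dyn}, and in the theorem of J.-L. and R. Brylinski \cite{BB} that the local unitaries of a bipartite system and one entangling unitary generate the full unitary group.

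For infinite dimensional algebras, attention has centered on two other lattices. The normal subgroups of the unitary group of a factor were studied by Kadison \cite{Kad52} and de la Harpe \cite{dlH}. The intermediate von Neumann algebras are understood for crossed products by outer actions of discrete groups \cite{Cho,ILP,CS1,CS2} and for Cartan inclusions \cite{Aoi}, and they are finite in number for irreducible subfactors of finite index \cite{Wat,TW}. Closer to our topic, Ando and Matsuzawa \cite{AM} associated Lie algebras of affiliated operators to the closed subgroups of $\U(M)$ for finite $M$, and Kittrell and Tsankov \cite{KT} proved that the full groups of a family of equivalence relations generate a dense subgroup of the full group of their join. These results do not describe the groups between $\U(A)$ and $\U(M)$. That problem is the direct analogue of the one solved by Borevich and Krupetskii. We know of neither a solution nor a recorded conjecture for it in infinite dimensions, even for a masa in $\BH$.

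We solve it for groups that are closed in the strong operator topology, assuming only that $A'\cap M\subseteq A$. This covers all masas and all irreducible subfactors, with no restriction on type or separability and with no need for a conditional expectation. Each closed intermediate group $G$ satisfies
\begin{equation}\label{sandwich}
\U(N)\subseteq G\subseteq \Nor_M(N)
\end{equation}
for exactly one intermediate von Neumann algebra $N$, where $\Nor_M(N)$ is the group of unitaries in $M$ that normalize $N$. It follows that the normalizer of a Cartan masa in a factor with separable predual is a maximal closed subgroup. We also obtain a countable list which accounts, up to conjugacy, for all maximal closed subgroups of $\U(\Hil)$ that contain the unitary group of a masa on a separable Hilbert space $\Hil$. Tensor decompositions behave differently. The theorem of the Brylinskis holds, in the sense of topological generation, for any factor and its commutant. Consequently the conjugacy problem for maximal closed subgroups of $\U(\Hil)$ includes the classification of type III factors up to isomorphism and anti-isomorphism.

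Our second main result removes the topological hypothesis. When $A\subseteq M$ is an irreducible inclusion of finite index, and the factors are of type II$_1$ or are countably decomposable of type III, \eqref{sandwich} holds for \emph{every} intermediate subgroup. For example, if $[M:A]=4\cos^2(\pi/5)$, then $\U(A)$ and any one further unitary generate $\U(M)$ as an abstract group. The corresponding statement for type II$_\infty$ factors is false.

Section \ref{liesect} shows that a $w^*$-closed self-adjoint Lie algebra between $A$ and $M$ is closed under multiplication (Theorem \ref{lie}). The closed intermediate groups are determined in Section \ref{closedsect} (Theorem \ref{closed}), and Section \ref{maxsect} gives the applications to maximal subgroups. The last two sections concern finite index, and lead to Theorem \ref{auto}. The type III case is handled in Section \ref{indexsect} by an open mapping theorem. The type II$_1$ case needs an exact algebraic construction, which occupies Section \ref{autosect}.

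Several of our tools have a history of their own. The computation with matrix units in Lemma \ref{matrix} is a concrete form of the one underlying the theory of root graded Lie algebras \cite{BM}, and the extraction of off-diagonal corners in Lemma \ref{masa} is familiar from the study of Lie ideals, as in \cite{HP}. Lemmas \ref{sum} and \ref{rotate} adapt two devices from quantum computation: the linear combination of unitaries of Childs and Wiebe \cite{CW}, and the oblivious amplitude amplification of Berry, Childs, Cleve, Kothari and Somma \cite{BCCKS}.

\section{Intermediate Lie algebras}\label{liesect}

Von Neumann subalgebras are assumed to contain the identity of the ambient algebra, and $\Z(N)$ denotes the center of $N$. A Lie subalgebra of $M$ is a complex subspace that is closed under $[x,y]=xy-yx$, and $[X,Y]$ is the linear span of the commutators of elements of $X$ and $Y$. We will make repeated use of the theorem of Kadison and Sakai \cite{Kad66,Sak} that derivations of a von Neumann algebra are inner, in the following form. If $N\subseteq M$ are von Neumann algebras and $x\in M$, then
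\begin{equation}\label{KS}
[x,N]\subseteq N\quad\Longrightarrow\quad x\in N+(N'\cap M).
\end{equation}
We also record that if a Lie subalgebra $L$ contains orthogonal projections $p$ and $q$, then
\begin{equation}\label{corner}
pLq\subseteq L.
\end{equation}
Indeed, $2px(1-p)=[p,x]+[p,[p,x]]$ and $pxq=[px(1-p),q]$.

The first lemma will be applied to the type I part of $A$, and the second to the remaining part.

\begin{lem}\label{masa}
Let $z$ be a projection in a von Neumann algebra $M$, let $D$ be a masa in $zMz$, and let $L$ be a $w^*$-closed Lie subalgebra of $M$ containing $D$. Then $zLz\subseteq L$, and $zLz$ is closed under multiplication.
\end{lem}

\begin{proof}
Let $L_0$ be the $w^*$-closed span of $D$ and the spaces $pLq$, where $p,q\in D$ are orthogonal projections. By \eqref{corner}, $L_0\subseteq L\cap zMz$. The spanning set is stable under multiplication on either side by projections of $D$, so $L_0$ is a $D$-bimodule.

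Fix $x\in L$. For a finite partition $\pi=\{p_1,\ldots,p_n\}$ of $z$ by projections of $D$, put $x_\pi=\sum_ip_ixp_i$. Then
\begin{equation}
zxz-x_\pi=\sum_{i\ne j}p_ixp_j\in L_0.
\end{equation}
Order the partitions by refinement. A $w^*$-cluster point of the bounded net $\{x_\pi\}$ commutes with every projection of $D$ and lies in $zMz$, so it belongs to $D$. Hence $zxz\in L_0$, and $zLz=L_0$.

Multiplication is separately $w^*$-continuous, so it remains to show that $xy\in L_0$ when $x\in pLq$ and $y\in p'Lq'$ for projections in $D$ with $pq=p'q'=0$. Replacing $y$ by $qy\in L_0$ does not change the product, and allows us to assume that $py=0$. Since $y(z-p)x=0$, we have
\begin{equation}
xy=xy(z-p)+xyp=[x,y(z-p)]+p[x,y]p.
\end{equation}
Both terms lie in $L_0$, because $L_0=L\cap zMz$ is a Lie algebra and a $D$-bimodule.
\end{proof}

We state the next lemma for norm closed Lie algebras, as this will be needed in Section \ref{indexsect}.

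\begin{lem}\label{matrix}
Let $L$ be a norm closed self-adjoint Lie subalgebra of a von Neumann algebra $M$, and suppose that $L$ contains a unital $*$-subalgebra $F\cong\Mat_3(\CC)$ of $M$. Then there is a C$^*$-algebra $N\subseteq M$, generated by $N\cap L$, with the following properties.
\begin{itemize}
\item[(i)] $N$ contains every von Neumann algebra $B$ with $F\subseteq B\subseteq L$, and is normalized by every unitary in $F'\cap M$ that normalizes $L$.
\item[(ii)] If $L$ is $w^*$-closed, then so is $N$.
\item[(iii)] If $N$ is $w^*$-closed, then $L\subseteq N+(N'\cap M)$. If also $\Z(N)\subseteq L$, then $N\subseteq L$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\{e_{ij}\}$ be matrix units for $F$ and put $R=F'\cap M$, so that $M=\Mat_3(R)$. For $i\ne j$, let $S_{ij}=\{s\in R:se_{ij}\in L\}$. When $i,j,k$ are distinct,
\begin{equation}
[se_{ij},te_{jk}]=st\,e_{ik},\ \ \ s,t\in R.
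\end{equation}
Taking $s=1$ or $t=1$ shows that the six spaces $S_{ij}$ are equal to a single space $S$, and the same identity then shows that $S$ is an algebra. It is unital, self-adjoint and norm closed, and it is $w^*$-closed when $L$ is. Let $N=\Mat_3(S)$, which is generated by the spaces $Se_{ij}\subseteq L$ for $i\ne j$. Then (ii) holds. For $B$ as in (i) we have $B=\Mat_3(F'\cap B)$ and $F'\cap B\subseteq S$, while a unitary as in (i) normalizes $S$. This proves (i).

Now suppose that $N$ is $w^*$-closed, and let $x=\sum x_{ij}e_{ij}\in L$ with $x_{ij}\in R$. By \eqref{corner}, $x_{ij}\in S$ for $i\ne j$, and so $y=\sum_ix_{ii}e_{ii}\in L$. From
\begin{equation}
[y,se_{ij}]=(x_{ii}s-sx_{jj})e_{ij},\ \ \ s\in S,\ i\ne j,
\end{equation}
we obtain first that $x_{ii}-x_{jj}\in S$ and then that $[x_{11},S]\subseteq S$. Thus $x-x_{11}\in N$, and \eqref{KS} gives $x_{11}\in S+(S'\cap R)$. Since $S'\cap R=N'\cap M$, the first assertion of (iii) follows.

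The space $[N,N]$ is spanned by the spaces $Se_{ij}$ for $i\ne j$, together with the elements
\begin{equation}
[se_{ij},te_{ji}]\ \ \ \text{and}\ \ \ [s,t]e_{ii}=[se_{ij},te_{ji}]-[ts\,e_{ij},e_{ji}],
\end{equation}
where $s,t\in S$ and $i\ne j$. Hence $[N,N]\subseteq L$. In particular, $x-uxu^*=[xu^*,u]\in L$ for $x\in N$ and $u\in\U(N)$. By Dixmier's approximation theorem \cite[Theorem 8.3.5]{KR2}, the norm closed convex hull of $\{uxu^*:u\in\U(N)\}$ meets $\Z(N)$. So $N\subseteq L+\Z(N)$, which gives the second assertion.
\end{proof}

\begin{thm}\label{lie}
Let $A\subseteq M$ be von Neumann algebras with $A'\cap M\subseteq A$. Then every $w^*$-closed self-adjoint Lie algebra $L$ with $A\subseteq L\subseteq M$ is a von Neumann algebra.
\end{thm}

\begin{proof}
The hypothesis passes to corners: for each projection $e\in A$,
\begin{equation}\label{relcom}
(eAe)'\cap eMe\subseteq eAe.
\end{equation}
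To see this, choose partial isometries $v_i\in A$, one of which is $e$, so that $v_i^*v_i\leq e$ and $\sum v_iv_i^*$ is the central support of $e$ in $A$. If $x\in(eAe)'\cap eMe$, then $\tilde x=\sum v_ixv_i^*$ lies in $A'\cap M\subseteq A$, and $x=e\tilde xe$.

Write $1=z_1+z_2$ with central projections of $A$, where $Az_1$ is of type I and $Az_2$ has no type I summand, and put $L_{ij}=z_iLz_j$. Express $z_1$ as a sum of abelian projections $e_\lambda\in A$. By \eqref{relcom}, $D=\bigoplus_\lambda e_\lambda Ae_\lambda$ is a masa in $z_1Mz_1$. Lemma \ref{masa} shows that $L_{11}$ is an algebra contained in $L$. By \eqref{corner}, $L_{12}$ and $L_{21}$ are contained in $L$, and hence so is $L_{22}$.

Thus $L_{22}=L\cap z_2Mz_2$ is a $w^*$-closed self-adjoint Lie algebra. If $z_2\ne0$, then $Az_2$ contains a unital copy of $\Mat_3(\CC)$ \cite[Lemma 6.5.6]{KR2}. Apply Lemma \ref{matrix} in $z_2Mz_2$ to obtain a von Neumann algebra $N\supseteq Az_2$. By \eqref{relcom}, $N'\cap z_2Mz_2\subseteq Az_2$, so the two assertions of Lemma \ref{matrix} (iii) give $L_{22}=N$.

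Finally, let $x\in L_{ij}$ and $y\in L_{jk}$. If $i\ne k$ then $xy=[x,y]$, and if $i=k\ne j$ then $xy=z_i[x,y]z_i$. The case $i=j=k$ has been dealt with above. So $xy\in L$ in all cases, and $L$ is a von Neumann algebra.
\end{proof}

\section{Closed intermediate subgroups}\label{closedsect}

We give $\U(M)$ the strong operator topology, in which it is a topological group. Unless the norm is mentioned, a closed subgroup will mean one that is closed in $\U(M)$ for this topology. If $N\subseteq M$ is a von Neumann subalgebra, then $\U(N)$ and $\Nor_M(N)$ are closed, and we refer to the topological group $\Nor_M(N)/\U(N)$ as the Weyl group of $N$ in $M$.

For a norm closed subgroup $G\subseteq\U(M)$, define
\begin{equation}
H_G=\{h=h^*\in M:e^{ith}\in G\text{ for all }t\in\RR\},\ \ \ L_G=H_G+iH_G.
\end{equation}
Every unitary in a von Neumann algebra is an exponential, so a von Neumann subalgebra $N$ satisfies $N\subseteq L_G$ precisely when $\U(N)\subseteq G$.

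\begin{lem}\label{LG}
Let $G$ be a norm closed subgroup of $\U(M)$. Then $L_G$ is a norm closed self-adjoint Lie algebra that is normalized by $G$. If $G$ is strongly closed, then $L_G$ is $w^*$-closed.
\end{lem}

\begin{proof}
The formula $e^{i(h+k)}=\lim_n(e^{ih/n}e^{ik/n})^n$ shows that $H_G$ is a real vector space. It is norm closed and is normalized by $G$. Differentiating $e^{ith}ke^{-ith}$ at $t=0$ gives $i[h,k]\in H_G$ for $h,k\in H_G$, and the first statement follows.

If a bounded net of self-adjoint elements $h_\lambda$ converges strongly to $h$, then $e^{ith_\lambda}\to e^{ith}$ strongly. So, when $G$ is strongly closed, the unit ball of $H_G$ is strongly closed. Being convex, this ball is $w^*$-closed, and the Krein--Smulian theorem shows that $H_G$ is $w^*$-closed. The same then holds for $L_G$, as the adjoint is $w^*$-continuous.
\end{proof}

\begin{thm}\label{closed}
Let $A\subseteq M$ be von Neumann algebras with $A'\cap M\subseteq A$, and let $G$ be a closed subgroup of $\U(M)$ containing $\U(A)$. Then there is a unique von Neumann algebra $N$ such that
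\begin{equation}\label{closed.1}
A\subseteq N\subseteq M\ \ \ \text{and}\ \ \ \U(N)\subseteq G\subseteq\Nor_M(N).
\end{equation}
It is given by
\begin{equation}\label{closed.2}
N=L_G=\overline{\mathrm{span}}^{w^*}\{gag^*:g\in G,\ a\in A\}.
\end{equation}
Consequently, the closed groups between $\U(A)$ and $\U(M)$ correspond bijectively to the pairs consisting of an intermediate von Neumann algebra and a closed subgroup of its Weyl group.
\end{thm}

\begin{proof}
By Lemma \ref{LG} and Theorem \ref{lie}, $L_G$ is a von Neumann algebra satisfying \eqref{closed.1}. Let $N$ be any von Neumann algebra satisfying \eqref{closed.1}. Then $N\subseteq L_G$. For $h\in H_G$ the unitaries $e^{ith}$ normalize $N$, so $[h,N]\subseteq N$. By \eqref{KS}, $h\in N+(N'\cap M)$, and this space is $N$ because $N'\cap M\subseteq A'\cap M\subseteq A$. Hence $N=L_G$.

Let $N_0$ be the closed span in \eqref{closed.2}. It is self-adjoint, lies between $A$ and $L_G$, and is normalized by $G$. Differentiation gives $[L_G,N_0]\subseteq N_0$, so $N_0$ is a Lie algebra, and thus a von Neumann algebra by Theorem \ref{lie}. It satisfies \eqref{closed.1}, so $N_0=L_G$.

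The bijection sends $G$ to $(N,G/\U(N))$. Its inverse takes the preimage in the closed group $\Nor_M(N)$ of a closed subgroup of the Weyl group.
\end{proof}

We call $N$ the algebra of $G$. By \eqref{closed.2}, it increases with $G$. Part (ii) of the following corollary is a counterpart for unitary groups of the generation theorem for full groups in \cite{KT}.

\begin{cor}\label{generate}
Let $A\subseteq M$ be von Neumann algebras with $A'\cap M\subseteq A$.
\begin{itemize}
\item[(i)] A set $X\subseteq\U(M)$ and $\U(A)$ together generate a dense subgroup of $\U(M)$ if and only if $X$ normalizes no von Neumann algebra $N$ with $A\subseteq N\subsetneq M$.
\item[(ii)] If $A$ and a family of von Neumann subalgebras $B_i$ generate $M$, then $\U(A)$ and the groups $\U(B_i)$ generate a dense subgroup of $\U(M)$.
\end{itemize}
\end{cor}

\begin{proof}
In each case, apply Theorem \ref{closed} to the closure of the group generated. For (i), note that the algebra of $\Nor_M(N)$ is $N$, so $\Nor_M(N)\ne\U(M)$ when $N\ne M$.
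\end{proof}

When the intermediate algebras are known, the correspondence can be made explicit. We write $u_g$ for the canonical unitaries of a crossed product.

\begin{cor}\label{crossed}
Let a discrete group $\Gamma$ act on a factor $A$ by outer automorphisms. Then the closed groups between $\U(A)$ and $\U(A\rtimes\Gamma)$ are
\begin{equation}
\{wu_g:w\in\U(A\rtimes K),\ g\in\Lambda\},
\end{equation}
where $\Lambda$ is a subgroup of $\Gamma$ and $K$ is a normal subgroup of $\Lambda$. Distinct pairs $(K,\Lambda)$ give distinct groups.
\end{cor}

\begin{proof}
We use two results of Cameron and Smith \cite[Theorem 3.3 and Lemma 2.2]{CS2}; see also \cite{Cho,ILP,CS1}. Every intermediate von Neumann algebra has the form $N=A\rtimes K$ for a subgroup $K$, and every nonzero $w^*$-closed $A$-bimodule in $M=A\rtimes\Gamma$ contains some $u_g$. If $u\in\Nor_M(N)$, then $Nu=uN$ is such a bimodule. So $u\in\U(N)u_g$ for some $g$, and this $g$ must normalize $K$. Thus the Weyl group of $N$ is the quotient by $K$ of the normalizer of $K$ in $\Gamma$. It is discrete, since $\U(N)$ is the set of elements of $\Nor_M(N)$ on which the canonical normal conditional expectation onto $N$ does not vanish. Now apply Theorem \ref{closed}.
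\end{proof}

\begin{rem}
Self-adjointness plays no part in Lemma \ref{masa}, so for a masa $A\subseteq M$ there is also a version of Borevich's theorem on general linear groups. Let $G$ be a group of invertible elements of $M$ that contains those of $A$, and that contains every invertible strong limit of a bounded net from $G$. The proof of Lemma \ref{LG} shows that $B=\{x\in M:e^{\zeta x}\in G\text{ for all }\zeta\in\CC\}$ is a $w^*$-closed Lie algebra containing $A$, and it is an associative algebra by Lemma \ref{masa}. Then $G$ normalizes $B$, and contains the norm component of the identity in the invertible group of $B$.\hfill$\square$
\end{rem}

\section{Maximal closed subgroups}\label{maxsect}

A maximal closed subgroup is one that is maximal among the proper closed subgroups. Suppose that $N\subsetneq M$ and $N'\cap M\subseteq N$. By Theorem \ref{closed}, $\Nor_M(N)$ is a maximal closed subgroup of $\U(M)$ if and only if it normalizes no von Neumann algebra lying strictly between $N$ and $M$. Our first two results apply this criterion.

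\begin{thm}\label{cartan}
Let $A$ be a Cartan masa in a factor $M\ne\CC1$ with separable predual. Then $\Nor_M(A)$ is a maximal closed subgroup of $\U(M)$.
\end{thm}

\begin{proof}
By \cite{FM}, the inclusion arises from an ergodic countable measured equivalence relation $\mathcal R$ and a $2$-cocycle, and each element of the full group $[\mathcal R]$ is implemented by a unitary in $\Nor_M(A)$. The intermediate von Neumann algebras correspond to the subequivalence relations of $\mathcal R$ \cite{Aoi}. It therefore suffices to show that a subrelation $\mathcal S$ which is invariant under $\theta\times\theta$ for all $\theta\in[\mathcal R]$ is, up to null sets, either the diagonal $\Delta$ or $\mathcal R$.

Suppose not. Then there are partial Borel isomorphisms $\phi$ and $\psi$, with domains of positive measure, whose graphs lie in $\mathcal S\setminus\Delta$ and $\mathcal R\setminus\mathcal S$ respectively. By ergodicity, we may conjugate $\phi$ by an element of $[\mathcal R]$ so that the two domains meet in a set of positive measure. For $x$ in this set, the points $x$, $\phi(x)$ and $\psi(x)$ are distinct. Hence it has a subset $Y$ of positive measure for which $Y$, $\phi(Y)$ and $\psi(Y)$ are disjoint. Let $\theta\in[\mathcal R]$ interchange $\phi(x)$ and $\psi(x)$ for $x\in Y$ and fix all other points. Then $\theta\times\theta$ takes $(x,\phi(x))\in\mathcal S$ to $(x,\psi(x))\notin\mathcal S$ for $x\in Y$, a contradiction.
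\end{proof}

For the rest of this section $M=\BH$, with $\Hil$ infinite dimensional, and we abbreviate $\U(\BH)$ and $\Nor_{\BH}(B)$ to $\U(\Hil)$ and $\Nor(B)$.

\begin{thm}\label{rank}
Let $\Hil$ be separable. The maximal closed subgroups of $\U(\Hil)$ that contain the unitary group of a masa are the groups $\Nor(B)$, where $B$ is unitarily equivalent to one of the following algebras, $\mathcal K$ denoting a nonzero separable Hilbert space:
\begin{itemize}
\item[(i)] $\CC p+\CC(1-p)$, for a nonzero projection $p$ of finite rank;
\item[(ii)] $\ell^\infty(I)\otimes1$ on $\ell^2(I)\otimes\mathcal K$, for a countable set $I$ with at least two elements;
\item[(iii)] $L^\infty[0,1]\otimes1$ on $L^2[0,1]\otimes\mathcal K$.
\end{itemize}
\end{thm}

\begin{proof}
The von Neumann algebras that contain a masa are the commutants $B'$ of abelian von Neumann algebras $B$, and $\Nor(B')=\Nor(B)$. By Theorem \ref{closed} and the criterion above, the groups in question are the $\Nor(B)$ for which $B\ne\CC1$ and the only von Neumann subalgebras of $B$ normalized by $\Nor(B)$ are $\CC1$ and $B$.

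Split such an algebra $B$ into its atomic and diffuse parts, and split each of these into parts of uniform multiplicity. The resulting projections commute with $\Nor(B)$. If there is only one of them, then $B$ is as in (ii) or (iii). Otherwise one of them generates $B$, and the two minimal projections of $B$ have different ranks, giving (i).

Conversely, the algebras in (i) are two dimensional and have no further unital subalgebras. In (ii), the von Neumann subalgebras correspond to partitions of $I$, and only the two trivial partitions are preserved by all permutations. In (iii), $\Nor(B)$ implements every nonsingular transformation of $[0,1]$, so it acts transitively on the projections of $B$ other than $0$ and $1$.
\end{proof}

We turn to groups that contain the unitary group of a factor on $\Hil$. The relative commutant is now large, so Theorem \ref{closed} is unavailable, but Lemma \ref{matrix} still applies. Two elementary facts will be needed.

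\begin{lem}\label{factors}
Let $Q\subseteq\BH$ be a factor.
\begin{itemize}
\item[(i)] An algebra that is contained in the vector space $Q+Q'$ is contained in $Q$ or in $Q'$.
\item[(ii)] A von Neumann subalgebra of $Q$ that is normalized by $\U(Q)$ is $\CC1$ or $Q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x=a+b$ belong to an algebra as in (i), with $a\in Q$ and $b\in Q'$. Then $2ab=x^2-a^2-b^2\in Q+Q'$, and so
\begin{equation}
[c,a][c',b]=[c,[c',ab]]=0,\ \ \ c\in Q,\ c'\in Q'.
\end{equation}
The product of nonzero elements of $Q$ and $Q'$ is nonzero, so $a$ or $b$ is a scalar. Thus the algebra lies in $Q\cup Q'$, and (i) follows because a vector space is not the union of two proper subspaces.

If $B$ is as in (ii), then differentiation gives $[Q,B]\subseteq B$. If $B$ contains a projection $p\ne0,1$, then it contains $p[p,x]=px(1-p)$ for all $x\in Q$. These elements generate the factor $Q$ as a von Neumann algebra.
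\end{proof}

\begin{thm}\label{alternative}
Let $G$ be a proper closed subgroup of $\U(\Hil)$ that contains the unitary group of an infinite dimensional factor $A\subseteq\BH$. Then $G$ either normalizes an abelian von Neumann algebra other than $\CC1$, or permutes a family of at least two pairwise commuting factors, all different from $\CC1$, which generate $\BH$.
\end{thm}

\begin{proof}
Choose a unital copy of $\Mat_3(\CC)$ in $A$, and let $N\supseteq A$ be the von Neumann algebra obtained from $L_G$ in Lemma \ref{matrix}. Put $N_g=gNg^*$ for $g\in G$, and let $P$ be the von Neumann algebra that these generate. Then $G$ normalizes $\Z(P)$, so we may assume that $P$ is a factor.

Since $L_G\subseteq N+N'$, the center of $N$ commutes with $L_G$. Each $N_g$ is generated by elements of $L_G$, so $\Z(N)\subseteq\Z(P)=\CC1$. Lemma \ref{matrix} (iii) now gives $N\subseteq L_G$, and conjugation by $G$ yields
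\begin{equation}
N_g\subseteq L_G\subseteq N_h+N_h',\ \ \ g,h\in G.
\end{equation}
By Lemma \ref{factors} (i), any two of the factors $N_g$ are equal or commute. Take the family of distinct $N_g$, and adjoin $P'$ if $P'\ne\CC1$. This family is permuted by $G$ and generates $\BH$. If it had only one member then $\BH=N\subseteq L_G$, whereas $G$ is proper.
\end{proof}

For a factor $Q$ on $\Hil$, let $\mathcal T(Q)$ be the closed group of unitaries $u$ such that $uQu^*$ is $Q$ or $Q'$.

\begin{thm}\label{tensor}
Let $Q\subseteq\BH$ be a factor other than $\CC1$ and $\BH$.
\begin{itemize}
\item[(i)] The groups $\U(Q)$ and $\U(Q')$, together with any unitary outside $\mathcal T(Q)$, generate a dense subgroup of $\U(\Hil)$.
\item[(ii)] $\mathcal T(Q)$ is a maximal closed subgroup of $\U(\Hil)$, and it determines the unordered pair $\{Q,Q'\}$.
\end{itemize}
In particular, for type {\rm III} factors $Q_1$ and $Q_2$ on a separable Hilbert space, $\mathcal T(Q_1)$ and $\mathcal T(Q_2)$ are conjugate if and only if $Q_1$ is isomorphic or anti-isomorphic to $Q_2$.
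\end{thm}

\begin{proof}
After interchanging $Q$ and $Q'$ if necessary, we may assume that $Q$ is infinite dimensional. Let $G$ be a proper closed subgroup containing $\U(Q)$ and $\U(Q')$. Apply Lemma \ref{matrix} to $L_G$ and a unital copy of $\Mat_3(\CC)$ in $Q$. The resulting von Neumann algebra $N$ contains $Q$ and is normalized by $\U(Q')$. So $N'$ is $\CC1$ or $Q'$, by Lemma \ref{factors} (ii). In the first case Lemma \ref{matrix} (iii) would give $L_G=\BH$. Hence $N=Q$ and
\begin{equation}\label{tensor.1}
L_G=Q+Q'.
\end{equation}
By Lemma \ref{factors} (i), $Q$ and $Q'$ are the two maximal algebras inside this space. They are therefore permuted by $G$, so $G\subseteq\mathcal T(Q)$. This proves (i).

The square of an element of $\mathcal T(Q)$ normalizes $Q$, and every unitary is a square. So $\mathcal T(Q)\ne\U(\Hil)$, by Lemma \ref{factors} (ii) for the factor $\BH$. Maximality follows from (i), and \eqref{tensor.1} for $G=\mathcal T(Q)$ recovers $\{Q,Q'\}$. For the last statement, recall that isomorphisms between type III factors on separable Hilbert spaces are spatial, and that each such factor is anti-isomorphic to its commutant.
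\end{proof}

\section{Inclusions of finite index}\label{indexsect}

In this section and the next, $A\subseteq M$ is an inclusion of factors with $A'\cap M=\CC1$, and $E:M\to A$ is a faithful normal conditional expectation of finite index $d$ \cite{Jon,Kos}. We assume that both factors are of type II$_1$, or that both are countably decomposable and of type III. In either case $A$ is a simple C$^*$-algebra.

We use the following standard facts \cite{Jon,PP,Kos,ILP}. If $N$ is an intermediate von Neumann algebra, then $N$ is a factor and both $A\subseteq N$ and $N\subseteq M$ have finite index. The basic construction $N_1=\langle N,e_A\rangle$ is the linear span of $Ne_AN$, so that $N_1e_A=Ne_A$. There is a faithful conditional expectation $E_1:N_1\to A$ of finite index, and $A'\cap N_1$ is finite dimensional. We also need Popa's relative Dixmier theorem for inclusions of finite index \cite{Popa}: for each $T\in N_1$, the norm closed convex hull of $\{uTu^*:u\in\U(A)\}$ meets $A'\cap N_1$.

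The first lemma is close to results of Izumi \cite{Izu} on intermediate C$^*$-algebras. We give a proof because we must allow algebras that are not norm closed.

\begin{lem}\label{ring}
Let $B$ be a $*$-algebra with $A\subseteq B\subseteq M$. Then $B$ is a von Neumann algebra, and $B=\sum_{j=1}^mb_jA$ for some $b_1,\ldots,b_m\in B$.
\end{lem}

\begin{proof}
Let $N=B''$ and $C=A'\cap N_1$. Let $\mathcal P\subseteq N_1$ be the convex cone of finite sums $\sum_jb_je_Ab_j^*$ with $b_j\in B$, and note that $a\mathcal Pa^*\subseteq\mathcal P$ for $a\in A$. We will find an invertible element of $\mathcal P$.

Take $c\in C$ with $\|c\|=1$. The ranges of the operators $be_A$, $b\in B$, span a dense subspace of $L^2(N)$, so $E_1(c^*Tc)\ne0$ for some $T\in\mathcal P$. By simplicity, there are finitely many $a_i\in A$ with $\sum a_iE_1(c^*Tc)a_i^*=2$. Replacing $T$ by $\sum a_iTa_i^*$, we have $E_1(c^*Tc)=2$. The unit sphere of $C$ is compact, so a finite sum of such elements gives $T\in\mathcal P$ with
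\begin{equation}\label{ring.1}
E_1(c^*Tc)\geq1,\ \ \ c\in C,\ \|c\|=1.
\end{equation}
Every element of the norm closed convex hull of $\{uTu^*:u\in\U(A)\}$ satisfies \eqref{ring.1}. Popa's theorem provides one of these in $C$, and by \eqref{ring.1} it is invertible. It is a norm limit from $\mathcal P$, so $\mathcal P$ contains an invertible element $T_0=\sum_{j=1}^mb_je_Ab_j^*$.

Given $x\in N$, write $T_0^{-1}xe_A=ye_A$ with $y\in N$. Then
\begin{equation}
xe_A=T_0ye_A=\sum_{j=1}^mb_jE(b_j^*y)e_A,
\end{equation}
and so $x=\sum_jb_jE(b_j^*y)\in\sum_jb_jA\subseteq B$.
\end{proof}

In the type III case, finite generation as a module can be turned into a statement about conjugates of $A$.

\begin{lem}\label{cover}
Suppose that $A$ is of type {\rm III}, and let $N$ be an intermediate von Neumann algebra. Then there are $u_1,\ldots,u_n\in\U(N)$ such that $N=\sum_{i=1}^nu_iAu_i^*$.
\end{lem}

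\begin{proof}
Say that a subset of $N$ is covered if it lies in a finite sum of conjugates of $A$ by unitaries of $N$. By Lemma \ref{ring}, $N$ is a finite sum $\sum_jb_jA$, and we may take the $b_j$ to be unitaries of $N$. Let $v,w\in A$ be isometries with orthogonal ranges. Conjugation by the unitary $vb_jv^*+1-vv^*$ takes $vAw^*$ onto $vb_jAw^*$, so $vNw^*$ is covered. The isometries $v_\pm=(v\pm w)/\sqrt2$ also have orthogonal ranges, and
\begin{equation}\label{cover.1}
vxv^*-wxw^*=v_+xv_-^*+v_-xv_+^*,\ \ \ x\in N.
\end{equation}
So the set of all the elements \eqref{cover.1} is covered.

Now let $s_0\in A$ be a nonunitary isometry, and extend it to a sequence $\{s_n\}_{n\geq0}$ of isometries in $A$ with orthogonal ranges. Choose isometries $t_n\in A$ with $\sum_{n\geq0}t_nt_n^*=1$. For $k=0,1,2$, put $V_k=\sum_{n\geq0}s_{2n+k}t_n^*$. These are isometries in $A$, and the range of $V_1$ is orthogonal to the ranges of $V_0$ and $V_2$. For $x\in N$ and $y=\sum_nt_nxt_n^*$, we have
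\begin{equation}
s_0xs_0^*=(V_0yV_0^*-V_1yV_1^*)+(V_1yV_1^*-V_2yV_2^*).
\end{equation}
Hence $s_0Ns_0^*$ is covered. Taking $v$ and $w$ with $vv^*+ww^*=1$, we see that $N$ is the sum of the four covered spaces $vNv^*$, $vNw^*$, $wNv^*$ and $wNw^*$.
\end{proof}

\begin{lem}\label{typeIII}
Suppose that $A$ is of type {\rm III}, and let $G$ be any group with $\U(A)\subseteq G\subseteq\U(M)$. Then $\U(N)\subseteq G\subseteq\Nor_M(N)$ for some intermediate von Neumann algebra $N$.
\end{lem}

\begin{proof}
Let $K$ be the norm closure of $G$. Apply Lemma \ref{matrix} to $L_K$ and a unital copy of $\Mat_3(\CC)$ in $A$. The resulting C$^*$-algebra $N$ contains $A$, so is $w^*$-closed by Lemma \ref{ring}. As $N'\cap M=\CC1$, Lemma \ref{matrix} (iii) gives $L_K=N$. Thus $\U(N)\subseteq K\subseteq\Nor_M(N)$.

By Lemma \ref{cover}, there are $u_j\in\U(N)$ for which the map $(a_1,\ldots,a_n)\mapsto\sum u_ja_ju_j^*$ from $(A_{sa})^n$ to $N_{sa}$ is surjective. The surjections form an open set of bounded operators. So we may choose $g_j\in G$, close in norm to $u_j$, for which
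\begin{equation}\label{typeIII.1}
(a_1,\ldots,a_n)\mapsto\sum_{j=1}^ng_ja_jg_j^*
\end{equation}
is again surjective; its values lie in $N_{sa}$ because $G$ normalizes $N$. Near the origin, define a continuously differentiable map into $N_{sa}$ by
\begin{equation}
\Phi(a_1,\ldots,a_n)=-i\log\big(g_1e^{ia_1}g_1^*\cdots g_ne^{ia_n}g_n^*\big).
\end{equation}
Then $\Phi(0)=0$, and the derivative of $\Phi$ at $0$ is the surjection \eqref{typeIII.1}. By the theorem of Graves \cite{Gra}, the range of $\Phi$ contains a neighborhood of $0$. So $G$ contains a norm neighborhood of $1$ in the norm connected group $\U(N)$, and hence contains $\U(N)$.
\end{proof}

\section{The automatic closure theorem}\label{autosect}

The infinite sums of isometries in Lemma \ref{cover} have no counterpart in a finite algebra. For type II$_1$ factors we will instead construct elements of $G$ whose restrictions to a projection of small trace are prescribed. Until Theorem \ref{auto}, $A$ and $M$ are of type II$_1$ with trace $\tau$, and $G$ is an arbitrary group with $\U(A)\subseteq G\subseteq\U(M)$.

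For a projection $p\in M$, let $s(p)$ be the least projection in $A$ that dominates $p$. This is the support of $E(p)$. In $\langle M,e_A\rangle$, the support $s(p)e_A$ of $E(p)e_A=e_Ape_A$ is equivalent to the support of $pe_Ap$, which lies under $p$. Taking traces, we obtain
\begin{equation}\label{support}
\tau(s(p))\leq d\,\tau(p).
\end{equation}

We say that a unitary $g$ is carried by a projection $r$ if $g(1-r)=1-r$. The unitaries carried by $r$ form a group and commute with $r$. Let $G_0$ be the normal subgroup of $G$ generated by $\U(A)$, and let $\Sigma$ be the set of elements of $G_0$ that are carried by a projection in $A$ of trace at most $1/4$. Then every element of $G_0$ is a product of elements of $\Sigma$. Indeed, given $u\in\U(A)$, choose a finite partition $1=\sum q_j$ in a masa of $A$ containing $u$, with $\tau(q_j)\leq1/(4d)$. For $g\in G$, the element $gug^*$ is the product of the unitaries $g(uq_j+1-q_j)g^*$. These are carried by the projections $s(gq_jg^*)$, and so lie in $\Sigma$ by \eqref{support}.

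\begin{lem}\label{local}
Let $g\in G_0$, and let $f\in A$ be a projection with $\tau(f)\leq1/(4(d+1))$. Let $r\in A$ be a projection of trace $1/2$ that dominates $f$ and $gfg^*$. Then there is $w\in G$, carried by $r$, such that $wf=gf$.
\end{lem}

\begin{proof}
Put $e_g=f\vee s(gfg^*)$. Then $\tau(e_g)\leq1/4$ by \eqref{support}, and a projection $r\in A$ dominates $f$ and $gfg^*$ exactly when $r\geq e_g$. It is enough to treat one choice of $r$ for each $g$. For if $w$ serves for $r$ and $r'$ is another choice, then there is $u\in\U(A)$ with $ue_g=e_g$ and $uru^*=r'$. The unitary $uwu^*$ is carried by $r'$, and $uwu^*f=ugf=gf$.

We use induction on the length of $g$ as a product from $\Sigma$, the case $g=1$ being trivial. Suppose that the result holds for $g$, and let $\sigma\in\Sigma$ be carried by $q\in A$ with $\tau(q)\leq1/4$. Choose $r\geq e_g\vee q$ in $A$ of trace $1/2$, and $w\in G$ carried by $r$ with $wf=gf$. Then $\sigma w$ is carried by $r$ and $\sigma wf=\sigma gf$. Since $\sigma w$ commutes with $r$, this projection dominates $(\sigma g)f(\sigma g)^*$ as well as $f$. So the result holds for $\sigma g$.
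\end{proof}

Lemma \ref{local} lets us apply different elements of $G_0$ to orthogonal copies of $f$ at the same time. This realizes their average as a corner of a single element of $G$.

\begin{lem}\label{sum}
Let $g_1,\ldots,g_k\in G_0$, and let $f\in A$ be a projection with $\tau(f)\leq1/(4k^2(d+1))$. Then there are $h\in G$ and a projection $e\in A$ such that
\begin{equation}
ehf=\frac1k\sum_{i=1}^kg_if.
\end{equation}
\end{lem}

\begin{proof}
Let $e$ be the join of $f$ and the projections $s(g_ifg_i^*)$, so that $\tau(e)\leq1/(4k)$. Choose $u_1,\ldots,u_k\in\U(A)$ for which the projections $e_i=u_ieu_i^*$ are pairwise orthogonal. Then choose projections $r_i\in A$ of trace $1/2$ with
\begin{equation}
e_i\leq r_i\leq1-\sum_{j\ne i}e_j.
\end{equation}
Lemma \ref{local}, applied to $u_ig_iu_i^*$, $u_ifu_i^*$ and $r_i$, gives $w_i\in G$ with $w_iu_if=u_ig_if$ and $w_ie_j=e_j$ for $j\ne i$. The ranges of $u_jf$ and $u_jg_jf$ lie under $e_j$, so $w=w_1\cdots w_k$ satisfies
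\begin{equation}
wu_if=u_ig_if,\ \ \ 1\leq i\leq k.
\end{equation}
Since $eu_j^*u_ie=\delta_{ij}e$, the element $v=k^{-1/2}\sum_iu_ie$ is a partial isometry in $A$ with $v^*v=e$. Choose $u\in\U(A)$ with $ue=v$, and put $h=u^*wu$. Then
\begin{equation}
ehf=v^*wvf=\frac1k\sum_{i,j}eu_j^*u_ieg_if=\frac1k\sum_{i}g_if,
\end{equation}
as required.
\end{proof}

The last lemma will compensate for the loss of norm in this average.

\begin{lem}\label{rotate}
Let $p,e\in M$ be nonzero projections such that $\exp(itp)$ and $\exp(ite)$ lie in $G$ for all $t\in\RR$. Suppose that $pep=\beta^2p$, where $0<\beta\leq1$. Then $q=\beta^{-2}epe$ is a projection and $1-2q\in G$.
\end{lem}

\begin{proof}
If $\beta=1$ then $q=p$, so assume that $\beta<1$. The elements $v_1=\beta^{-1}ep$ and $v_2=(1-\beta^2)^{-1/2}(1-e)p$ are partial isometries with initial projection $p$ and orthogonal ranges. So the $v_iv_j^*$ are matrix units for an algebra $F\cong\Mat_2(\CC)$. Both $q=v_1v_1^*$ and $p$ are minimal projections of $F$, and they are neither equal nor orthogonal. On $F$, conjugation by $\exp(ite)$ agrees with conjugation by $\exp(itq)$.

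The minimal projections of $F$ form a $2$-sphere, on which our two one-parameter groups act as the rotations about the distinct axes through $p$ and $q$. Consider the orbit of $q$ under the group that they generate. It contains a circle through $q$ and is invariant under the rotations about $q$, so it contains a spherical cap centered at $q$. It then contains a cap of the same radius about each of its points, and hence is the whole sphere. Thus $q=gpg^*$ for some $g\in G$, and $1-2q=g\exp(i\pi p)g^*\in G$.
\end{proof}

We can now prove the main result on inclusions of finite index.

\begin{thm}\label{auto}
Let $A\subseteq M$ be a finite index inclusion of factors with $A'\cap M=\CC1$. Suppose that they are of type {\rm II}$_1$, or are countably decomposable and of type {\rm III}. If $G$ is any group with $\U(A)\subseteq G\subseteq\U(M)$, then $G$ is closed, and there is a unique intermediate subfactor $N$ such that
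\begin{equation}\label{auto.1}
\U(N)\subseteq G\subseteq\Nor_M(N).
\end{equation}
There are only finitely many such groups $G$.
\end{thm}

\begin{proof}
We first find $N$. In type III this is Lemma \ref{typeIII}, so suppose that the factors are of type II$_1$. Let $N$ be the linear span of $G_0$. This is a $*$-algebra that contains $A$ and is normalized by $G$. By Lemma \ref{ring} it is a subfactor, and there are $s_1,\ldots,s_m\in G_0$ with $N=\sum_js_jA$. Put $k=2m$. Every contraction in the finite algebra $A$ is the mean of two unitaries, so each $y\in N$ can be written as
\begin{equation}\label{auto.2}
y=c\sum_{i=1}^kg_i,\ \ \ c>0,\ \ g_1,\ldots,g_k\in G_0.
\end{equation}
The number $k$ does not depend on $y$.

Let $q\in N$ be a nonzero projection with $\tau(q)\leq1/(4k^2(d+1))$. Choose a projection $f\in A$ of the same trace, and $y\in N$ with $y^*y=f$ and $yy^*=q$. By \eqref{auto.2} and Lemma \ref{sum}, there are $h\in G$ and a projection $e\in A$ with $ehf=\beta y$, where $\beta=1/(kc)$. Taking norms shows that $\beta\leq1$. The projection $p=hfh^*$ satisfies $\exp(itp)\in G$ for $t\in\RR$, and
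\begin{equation}
pep=h(ehf)^*(ehf)h^*=\beta^2p,\ \ \ \ epe=(ehf)(ehf)^*=\beta^2q.
\end{equation}
Lemma \ref{rotate} gives $1-2q\in G$. Every projection of $N$ is a finite orthogonal sum of such projections $q$, so $G$ contains every self-adjoint unitary of $N$. By a theorem of Broise \cite{Bro}, each unitary in a type II$_1$ factor is a finite product of self-adjoint unitaries. This proves \eqref{auto.1}.

The rest of the argument applies to both types. Let $E_N:M\to N$ be the normal conditional expectation, with Jones projection $e_N$. For $u\in\Nor_M(N)$ we have $u^*E_N(u)\in N'\cap M=\CC1$, so $E_N(u)=0$ unless $u\in N$. Distinct cosets of $\U(N)$ therefore give orthogonal projections $ue_Nu^*$ in the finite dimensional algebra $N'\cap\langle M,e_N\rangle$, and the Weyl group of $N$ is finite. So $G$ is a finite union of cosets of $\U(N)$, and is closed. Uniqueness of $N$ follows from Theorem \ref{closed}. Finally, an irreducible inclusion of finite index has only finitely many intermediate subfactors \cite{Wat,TW}, and each accounts for finitely many groups.
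\end{proof}

\begin{cor}\label{maximal}
Let $A\subsetneq M$ be as in Theorem \ref{auto}. Then $\U(A)$ is maximal among all proper subgroups of $\U(M)$ if and only if no subfactor lies strictly between $A$ and $M$ and $\Nor_M(A)=\U(A)$. This holds whenever the index is less than $4$ and is not an integer.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{auto}, since $\Nor_M(A)\ne\U(M)$. A proper inclusion has index at least $2$, so one of index less than $4$ has no strictly intermediate subfactor. If in addition $\Nor_M(A)\ne\U(A)$, then $\Nor_M(A)$ spans $M$ by Lemma \ref{ring}. Coset representatives for the Weyl group then form an orthonormal basis of $M$ over $A$, and the index is the order of this group.
\end{proof}

\begin{rem}
(i)\quad Theorem \ref{auto} fails in type II$_\infty$. Let $A\subsetneq M$ be an irreducible finite index inclusion of type II$_1$ factors, and let $J$ be the norm closed ideal generated by the finite projections of $M\,\overline\otimes\,\mathcal B(\ell^2)$. The C$^*$-algebra $(A\,\overline\otimes\,\mathcal B(\ell^2))+J$ is $w^*$-dense. It omits $x\otimes1$ for $x\in M\setminus A$, because $E\otimes\mathrm{id}$ preserves $J$ and $(x-E(x))\otimes1\notin J$. By the Kaplansky density theorem, its unitary group is an intermediate group that is dense and proper.

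\noindent(ii)\quad The hypothesis of finite index cannot simply be omitted. For an outer action of a countably infinite group $\Gamma$ on a type II$_1$ factor $A$, the unitary group of the reduced C$^*$-crossed product is dense and proper in $\U(A\rtimes\Gamma)$. We do not know whether every irreducible inclusion of type II$_1$ factors of infinite index has an intermediate group that is not closed.\hfill$\square$
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} H. Ando and Y. Matsuzawa, Lie group--Lie algebra correspondences of unitary groups in finite von Neumann algebras, \emph{Hokkaido Math. J.} 41 (2012), 31--99.

\bibitem{Aoi} H. Aoi, A construction of equivalence subrelations for intermediate subalgebras, \emph{J. Math. Soc. Japan} 55 (2003), 713--725.

\bibitem{BM} S. Berman and R. V. Moody, Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy, \emph{Invent. Math.} 108 (1992), 323--347.

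\bibitem{BCCKS} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, Exponential improvement in precision for simulating sparse Hamiltonians, \emph{Proc. 46th ACM Symposium on Theory of Computing} (2014), 283--292.

\bibitem{BdS} A. Borel and J. de Siebenthal, Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos, \emph{Comment. Math. Helv.} 23 (1949), 200--221.

\bibitem{Bor} Z. I. Borevich, A description of the subgroups of the general linear group that contain the group of diagonal matrices, \emph{Zap. Nauchn. Sem. LOMI} 64 (1976), 12--29.

\bibitem{BK} Z. I. Borevich and S. L. Krupetskii, Subgroups of the unitary group that contain the group of diagonal matrices, \emph{J. Soviet Math.} 17 (1981), 1951--1959.

\bibitem{Bro} M. Broise, Commutateurs dans le groupe unitaire d'un facteur, \emph{J. Math. Pures Appl.} 46 (1967), 299--312.

\bibitem{BB} J.-L. Brylinski and R. Brylinski, Universal quantum gates, in \emph{Mathematics of Quantum Computation}, Chapman \& Hall/CRC, 2002, 101--116.

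\bibitem{CS1} J. Cameron and R. R. Smith, Bimodules in crossed products of von Neumann algebras, \emph{Adv. Math.} 274 (2015), 539--561.

\bibitem{CS2} J. Cameron and R. R. Smith, Intermediate subalgebras and bimodules for general crossed products of von Neumann algebras, \emph{Internat. J. Math.} 27 (2016).

\bibitem{CW} A. M. Childs and N. Wiebe, Hamiltonian simulation using linear combinations of unitary operations, \emph{Quantum Inf. Comput.} 12 (2012), 901--924.

\bibitem{Cho} H. Choda, A Galois correspondence in a von Neumann algebra, \emph{T\^ohoku Math. J.} 30 (1978), 491--504.

\bibitem{Dj} D. \v Z. Djokovi\'c, Subgroups of compact Lie groups containing a maximal torus are closed, \emph{Proc. Amer. Math. Soc.} 83 (1981), 431--432.

\bibitem{Dyn} E. B. Dynkin, Maximal subgroups of the classical groups, \emph{Trudy Moskov. Mat. Obshch.} 1 (1952), 39--166.

\bibitem{FM} J. Feldman and C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras I, II, \emph{Trans. Amer. Math. Soc.} 234 (1977), 289--324 and 325--359.

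\bibitem{Gra} L. M. Graves, Some mapping theorems, \emph{Duke Math. J.} 17 (1950), 111--114.

\bibitem{dlH} P. de la Harpe, Simplicity of the projective unitary groups defined by simple factors, \emph{Comment. Math. Helv.} 54 (1979), 334--345.

\bibitem{HP} A. Hopenwasser and V. Paulsen, Lie ideals in operator algebras, \emph{J. Operator Theory} 52 (2004), 325--340.

\bibitem{Izu} M. Izumi, Inclusions of simple C$^*$-algebras, \emph{J. Reine Angew. Math.} 547 (2002), 97--138.

\bibitem{ILP} M. Izumi, R. Longo and S. Popa, A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, \emph{J. Funct. Anal.} 155 (1998), 25--63.

\bibitem{Jon} V. F. R. Jones, Index for subfactors, \emph{Invent. Math.} 72 (1983), 1--25.

\bibitem{Kad52} R. V. Kadison, Infinite unitary groups, \emph{Trans. Amer. Math. Soc.} 72 (1952), 386--399.

\bibitem{Kad66} R. V. Kadison, Derivations of operator algebras, \emph{Ann. of Math.} 83 (1966), 280--293.

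\bibitem{KR2} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vol. II, Academic Press, 1986.

\bibitem{KT} J. Kittrell and T. Tsankov, Topological properties of full groups, \emph{Ergodic Theory Dynam. Systems} 30 (2010), 525--545.

\bibitem{Kos} H. Kosaki, Extension of Jones' theory on index to arbitrary factors, \emph{J. Funct. Anal.} 66 (1986), 123--140.

\bibitem{PP} M. Pimsner and S. Popa, Entropy and index for subfactors, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 57--106.

\bibitem{Popa} S. Popa, The relative Dixmier property for inclusions of von Neumann algebras of finite index, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 743--767.

\bibitem{Sak} S. Sakai, Derivations of W$^*$-algebras, \emph{Ann. of Math.} 83 (1966), 273--279.

\bibitem{TW} T. Teruya and Y. Watatani, Lattices of intermediate subfactors for type III factors, \emph{Arch. Math. (Basel)} 68 (1997), 454--463.

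\bibitem{Wat} Y. Watatani, Lattices of intermediate subfactors, \emph{J. Funct. Anal.} 140 (1996), 312--334.

\end{thebibliography}

\end{document}
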